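\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\q}{\mathrm{q}}
\newcommand{\qa}{\mathrm{qa}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\xx}{\mathrm{x}}
\newcommand{\yy}{\mathrm{y}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tL}{\widetilde{L}}

\begin{document}

\title[Rounding projective representations]{Rounding projective representations to quantum colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

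\keywords{quantum chromatic number, projective rank, tracial rank, zero-error capacity}
\subjclass[2020]{Primary 05C15, 81P45; Secondary 46L10, 94A24}

\begin{abstract}
The projective rank and the tracial rank of a graph were introduced as lower bounds for its quantum chromatic number and its commuting quantum chromatic number. We prove that both bounds are tight up to a factor $34\ln n$, where $n$ is the number of vertices, and that the same holds in the approximately finite dimensional model. We deduce that each rank equals the growth rate of the corresponding chromatic number along disjunctive powers. We also show that the quantum Shannon capacity equals the regularised projective packing number. The main step is an absorption theorem, which turns a quantum colouring that fails on subspaces of polynomially small trace into an exact one, at the cost of a constant factor in the number of colours.
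\end{abstract}

\maketitle

\section{Introduction}

All graphs in this paper are finite and simple. Background on fractional colourings and graph products can be found in \cite{su}.

The quantum chromatic number $\chi_{\q}(G)$ is the least number of colours with which two entangled players can win the colouring game of $G$ with certainty \cite{cmnsw}. Its variants $\chi_{\qa}(G)$ and $\chi_{\qc}(G)$, defined in \cite{pt}, allow limits of finite dimensional strategies and commuting operator strategies, respectively. The three parameters are now known to be different \cite{slofstra,mipre,harris}.

To bound $\chi_{\q}(G)$ from below, Man\v{c}inska and Roberson \cite{mr} introduced the projective rank $\xi_{\f}(G)$. This is the infimum of the ratios $d/r$ for which the vertices can be assigned $r$-dimensional subspaces of $\bb C^d$, with adjacent vertices receiving orthogonal subspaces. Paulsen, Severini, Stahlke, Todorov and Winter \cite{psstw} found its commuting counterpart, the tracial rank $\xi_{\tr}(G)$. They placed both in one family of parameters satisfying
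\[
 \xi_{\xx}(G)\le\chi_{\xx}(G),\qquad \xx\in\{\mathrm{loc},\q,\qa,\qc\},
\]
where $\xi_{\q}=\xi_{\f}$, $\xi_{\qc}=\xi_{\tr}$, and $\xi_{\mathrm{loc}}$ is the fractional chromatic number $\chi_{\f}$.

In the classical case this estimate is never far from the truth. Lov\'asz \cite{lo75} proved that $\chi(G)\le(1+\ln n)\chi_{\f}(G)$ for a graph on $n$ vertices. By a theorem of McEliece and Posner \cite{mp}, $\chi_{\f}(G)$ is the growth rate of the chromatic numbers of the disjunctive powers $G^{*m}$. Like $\chi_{\f}$, the projective and tracial ranks are multiplicative \cite{cmrssw,psstw}, and it is natural to ask whether they control the quantum chromatic numbers in the same way.

The methods in the literature for turning a representation into a colouring pay for the dimension $d$, and not for the ratio $d/r$. A representation by vectors in $\bb C^d$ whose entries all have modulus one gives $\chi_{\q}(G)\le d$ \cite{cmnsw}. Lalonde \cite{lalonde} recently showed that any representation by vectors in $\bb R^d$ gives $\chi_{\q}(G)\le d+O(d^{0.53})$. Such bounds say little when $r$ is large, and nothing about representations in a II$_1$ factor.

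In this paper we answer the question affirmatively in all three models. For every graph $G$ on $n\ge2$ vertices and every $\xx\in\{\q,\qa,\qc\}$ we prove that
\[
 \xi_{\xx}(G)\le\chi_{\xx}(G)\le 34\,\xi_{\xx}(G)\ln n
\]
(Theorem \ref{th_main}). This gives the ranks an operational meaning:
\[
 \xi_{\f}(G)=\lim_{m\to\infty}\chi_{\q}(G^{*m})^{1/m},\qquad
 \xi_{\tr}(G)=\lim_{m\to\infty}\chi_{\qc}(G^{*m})^{1/m}
\]
(Theorem \ref{th_rate}). It also yields a coding theorem. The projective packing number $\alpha_p(G)$ was introduced as an \emph{upper} bound for the quantum independence number \cite{mr,rob}. We show that $\log\alpha_p(G)$ is an \emph{achievable} rate for entanglement-assisted zero-error communication, and that the regularisation of $\alpha_p$ is the quantum Shannon capacity (Theorem \ref{th_cap}).

The classical argument samples independent sets until, with positive probability, every vertex is covered. The sampling has a quantum analogue, familiar from remote state preparation \cite{bhlsw}. It colours each vertex $v$ outside a projection $L_v$ of very small trace. Classically one now restricts to the event that no vertex is missed. In the quantum case the complement of $\bigvee_vL_v$ need not be invariant under the measurements, so this step is not available. Nor can small errors be ignored, because the parameters are defined by perfect strategies.

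We remove the defects $L_v$ by recolouring them together with small subspaces borrowed from the existing colour classes. Each loan creates new subspaces that must be recoloured in turn, but their overlaps along edges are smaller. Once the overlaps are of order $1/n$, a twist by vertex-dependent phases cancels them exactly, and the process stops. Two ingredients are adapted from earlier work: averaging over permutations of the colours \cite[Proposition 5.9]{psstw}, and the Fourier transform construction of colourings in \cite{cmnsw}.

\section{Colourings and ranks in finite factors}\label{s_prelim}

In this section we recall the operator algebraic form of the parameters. By a \emph{factor} we mean a matrix algebra or a II$_1$ factor, with its unique tracial state $\tau$. Let $\fF_{\q}$ be the class of matrix algebras and $\fF_{\qc}$ the class of all factors. Let $\fF_{\qa}$ be the class of factors whose finitely generated von Neumann subalgebras admit trace-preserving embeddings into $\cl R^\omega$, an ultrapower of the hyperfinite II$_1$ factor. Each class contains the matrix algebras and is closed under tensor products and non-zero corners. From now on, $\xx\in\{\q,\qa,\qc\}$.

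We use two standard facts about projections in a factor. First, $\tau(p\vee p')\le\tau(p)+\tau(p')$, and the range projection of $ap$ has trace at most $\tau(p)$ for every operator $a$ in the factor. Second, if $s\tau(p)\le\tau(p')$ for some $s\in\bb N$, then there are partial isometries $W_1,\dots,W_s$ with
\begin{equation}\label{eq_compare}
 W_a^*W_b=\delta_{a,b}\,p,\qquad p'W_a=W_a.
\end{equation}

\begin{definition}
Let $G$ be a graph with vertex set $V$. A \emph{partial $c$-colouring} of $G$ in a factor $\cl M$ is a family of projections $E_{v,i}\in\cl M$, $v\in V$, $i\in\bb Z_c$, such that
\[
 E_{v,i}E_{v,j}=0\ \text{ if } i\ne j,\qquad E_{v,i}E_{w,i}=0\ \text{ if } v\sim w.
\]
Its \emph{defect} at $v$ is the projection $L_v=1-\sum_iE_{v,i}$. It is a \emph{$c$-colouring} if $L_v=0$ for all $v$.

A \emph{packing} of $G$ in $\cl M$ is a family of projections $P_v\in\cl M$, $v\in V$, with $P_vP_w=0$ whenever $v\sim w$.
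\end{definition}

The following known characterisations may be taken as definitions.

\begin{prop}\label{p_char}
{\rm (i)} $\chi_{\xx}(G)\le c$ if and only if $G$ has a $c$-colouring in some $\cl M\in\fF_{\xx}$.

{\rm (ii)} $\xi_{\xx}(G)$ is the infimum of the numbers $t$ for which $G$ has a packing in some $\cl M\in\fF_{\xx}$ with $\tau(P_v)\ge1/t$ for all $v$.
\end{prop}

For $\q$ and $\qc$, see \cite[Corollary 5.6, Proposition 5.8, Theorems 6.8 and 6.11]{psstw}. The restriction to factors is harmless, since every von Neumann algebra with a faithful normal tracial state embeds in a II$_1$ factor with the trace preserved. For $\qa$, one uses the theorem of Kim, Paulsen and Schafhauser \cite{kps} that the synchronous approximately finite dimensional correlations are exactly those given by projections in $\cl R^\omega$.

In the disjunctive product $G*H$, the vertices $(g,h)$ and $(g',h')$ are adjacent if $g\sim g'$ or $h\sim h'$. In the lexicographic product $G[H]$ they are adjacent if $g\sim g'$, or if $g=g'$ and $h\sim h'$. The next lemma is essentially contained in \cite{cmrssw,psstw}. We recall the arguments in order to treat the three models at once.

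\begin{lemma}\label{l_basic}
{\rm (i)} If $G$ has a partial $c$-colouring in a member of $\fF_{\xx}$ with $\tau(L_v)\le\epsilon<1$ for all $v$, then $\xi_{\xx}(G)\le c/(1-\epsilon)$. In particular, $\xi_{\xx}(G)\le\chi_{\xx}(G)$.

{\rm (ii)} $\xi_{\xx}(G*H)=\xi_{\xx}(G[H])=\xi_{\xx}(G)\xi_{\xx}(H)$.
\end{lemma}
\begin{proof}
(i) The projections $\bigoplus_iE_{v,i}\in\cl M\otimes M_c$ form a packing, and their traces are at least $(1-\epsilon)/c$.

(ii) Taking tensor products of packings gives $\xi_{\xx}(G[H])\le\xi_{\xx}(G*H)\le\xi_{\xx}(G)\xi_{\xx}(H)$. Conversely, let $(P_{g,h})$ be a packing of $G[H]$ in $\cl M\in\fF_{\xx}$ with traces at least $1/t$. The projections $P_g=\bigvee_hP_{g,h}$ form a packing of $G$. Choose $g$ for which $r=\tau(P_g)$ is least, so that $\xi_{\xx}(G)\le1/r$. The packing $(P_{g,h})_h$ of $H$ in $P_g\cl MP_g$ shows that $\xi_{\xx}(H)\le rt$.
\end{proof}

\section{Borrowing subspaces from a partial colouring}\label{s_borrow}

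In this section we show that the colour classes of a partial colouring with small defect contain subspaces whose overlaps along edges can be prescribed. We fix a graph $G$ on $n\ge2$ vertices, a prime $c\ge3$, and a partial $c$-colouring $(E_{v,i})$ in a factor $\cl M$, with defects $L_v$. Set $\omega=e^{2\pi\mathrm i/c}$.

Let $Z=\bigvee_vL_v$. Let $Z'$ be the join of $Z$ and the range projections of all the operators $E_{w,i}Z$. Then
\begin{equation}\label{eq_Z}
 \tau(Z')\le(1+nc)\tau(Z).
\end{equation}

Let $\Gamma$ be the group of maps $i\mapsto ai+b$ of $\bb Z_c$ with $a\ne0$. It has $c(c-1)$ elements and acts simply transitively on ordered pairs of distinct colours. We work in the factor
\[
 \cl N=\cl M\otimes\cl B(\ell^2(\Gamma)).
\]
Write $e_\gamma$ for the diagonal matrix units of $\cl B(\ell^2(\Gamma))$, and $e$ for the rank one projection onto the constant functions. Define
\[
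 \tE_{v,i}=\sum_{\gamma\in\Gamma}E_{v,\gamma(i)}\otimes e_\gamma,\qquad
 \tL_v=L_v\otimes1,\qquad Q=(1-Z')\otimes e.
\]
The family $(\tE_{v,i})$ is a partial $c$-colouring in $\cl N$ with defects $\tL_v$, and
\begin{equation}\label{eq_trQ}
 \tau(Q)=\frac{1-\tau(Z')}{c(c-1)}.
\end{equation}

\begin{lemma}\label{l_Q}
For all vertices $v,w$ and all colours $i,j$, we have
\begin{align}
 Q\tE_{v,i}Q&=\frac1c\,Q,\label{eq_Q1}\\
 Q\tE_{v,i}\tE_{w,j}Q&=\frac{1-\delta_{i,j}}{c(c-1)}\,Q\qquad\text{if } v\sim w,\label{eq_Q2}\\
 \tL_v\tE_{w,i}Q&=0.\label{eq_Q3}
\end{align}
\end{lemma}
\begin{proof}
We have $ee_\gamma e=|\Gamma|^{-1}e$, so compression by $1\otimes e$ averages over $\Gamma$. The average of $E_{v,\gamma(i)}$ is $(1-L_v)/c$. If $v\sim w$ and $i\ne j$, the average of $E_{v,\gamma(i)}E_{w,\gamma(j)}$ is
\[
 \frac1{c(c-1)}\sum_{a\ne b}E_{v,a}E_{w,b}=\frac{(1-L_v)(1-L_w)}{c(c-1)},
\]
because the terms with $a=b$ vanish. Since $L_v,L_w\le Z'$, this proves \eqref{eq_Q1} and the case $i\ne j$ of \eqref{eq_Q2}. The case $i=j$ holds because $\tE_{v,i}\tE_{w,i}=0$.

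The range of $E_{w,a}L_v$ lies in that of $Z'$. Hence $L_vE_{w,a}(1-Z')=0$ for every $a$, which gives \eqref{eq_Q3}.
\end{proof}

A \emph{kernel} is a complex function on the ordered pairs $(v,w)$ of adjacent vertices. We call a kernel $k$ \emph{admissible} if there are unit vectors $\eta_v$ in a Hilbert space with $\eta_v^*\eta_w=k(v,w)$ whenever $v\sim w$. Here $\eta^*\eta'$ is the inner product, conjugate linear in $\eta$. As there are only $n$ vectors, they may be taken in $\bb C^n$. Fix an assignment $v\mapsto u_v$ of distinct $n$th roots of unity to the vertices.

\begin{lemma}\label{l_adm}
Suppose that $Q\ne0$. The following kernels are admissible:
\begin{itemize}
\item[(i)] the constant kernel $-\lambda/(c-1)$, for $0\le\lambda\le1$;
\item[(ii)] the kernel $\lambda/(1-\overline{u_v}u_w)$, for $0\le\lambda\le2/(n+1)$.
\end{itemize}
\end{lemma}
\begin{proof}
If $k$ is admissible and $0\le\lambda\le1$, then so is $\lambda k$. Indeed, we may replace $\eta_v$ by $\sqrt\lambda\,\eta_v\oplus\sqrt{1-\lambda}\,\eta_v'$, where the $\eta_v'$ are orthonormal. It therefore suffices to treat the largest value of $\lambda$ in each case.

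(i) Put $U_v=\sum_i\omega^i\tE_{v,i}$. By Lemma \ref{l_Q}, $QU_v^*U_vQ=Q$, and for $v\sim w$,
\[
 QU_v^*U_wQ=\frac1{c(c-1)}\sum_{i\ne j}\omega^{j-i}\,Q=-\frac1{c-1}\,Q.
\]
Take $\eta_v=\tau(Q)^{-1/2}U_vQ$ in $L^2(\cl N,\tau)$.

(ii) The numbers $p_m=2(n-m)/(n(n+1))$, $0\le m<n$, sum to $1$. Hence $\eta_v=(\sqrt{p_m}\,u_v^m)_{m=0}^{n-1}$ is a unit vector. For $v\ne w$, the number $z=\overline{u_v}u_w$ is an $n$th root of unity different from $1$, so
\[
 (1-z)\sum_{m=0}^{n-1}(n-m)z^m=n-\sum_{m=1}^nz^m=n.
\]
Thus $\eta_v^*\eta_w=2/((n+1)(1-z))$.
\end{proof}

\begin{definition}
A \emph{sheet} is a family $A=(A_v)_{v\in V}$ of partial isometries in $\cl N$ with $A_v^*A_v=\tL_v$. It \emph{has kernel $k$} if
\[
 A_v^*A_w=k(v,w)\,\tL_v\tL_w\qquad\text{whenever } v\sim w.
\]
Two sheets $A$ and $A'$ are \emph{orthogonal} if $A_v^*A_w'=0$ whenever $v=w$ or $v\sim w$. The \emph{root} is the sheet $(\tL_v)_{v\in V}$, which has kernel $1$.
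\end{definition}

If $A$ has kernel $k$, then its \emph{twist} $(u_vA_v)_{v\in V}$ has kernel $\overline{u_v}u_wk(v,w)$. Twisting changes neither the range projections $A_vA_v^*$ nor the orthogonality relations with other sheets.

\begin{prop}\label{p_borrow}
Let $k_1,\dots,k_B$ be admissible kernels, and suppose that $nB\,\tau(Z)\le\tau(Q)$. Then there exist sheets $A^{\beta,j}$, for $1\le\beta\le B$ and $j\in\bb Z_c$, with the following properties.
\begin{itemize}
\item[(i)] They are orthogonal to one another and to the root.
\item[(ii)] The sheet $A^{\beta,0}$ has kernel $k_\beta$. For $j\ne0$, the sheet $A^{\beta,j}$ has kernel $-k_\beta/(c-1)$.
\item[(iii)] There is a partial $c$-colouring $(E'_{v,i})$ in $\cl N$ whose defect at $v$ is
\[
 \tL_v+\sum_{\beta,j}A_v^{\beta,j}(A_v^{\beta,j})^*.
\]
\end{itemize}
\end{prop}
\begin{proof}
By \eqref{eq_compare}, there are partial isometries $W_{\beta,a}\in\cl N$, for $1\le\beta\le B$ and $1\le a\le n$, with initial projection $Z\otimes1$ and mutually orthogonal ranges under $Q$. Choose unit vectors $\eta^\beta_v\in\bb C^n$ that realise $k_\beta$, and set
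\[
 X_v^\beta=\sum_{a=1}^n\eta_v^\beta(a)\,W_{\beta,a}\tL_v,\qquad
 Y_v^{\beta,i}=\sqrt c\,\tE_{v,i}X_v^\beta.
\]
Then $QX_v^\beta=X_v^\beta$. Since $\tL_v\le Z\otimes1$, we have, for all $v$ and $w$,
\[
 (X_v^\beta)^*X_w^{\beta'}=\delta_{\beta,\beta'}\,\big((\eta_v^\beta)^*\eta_w^\beta\big)\,\tL_v\tL_w.
\]
Lemma \ref{l_Q} now gives
\begin{align}
 (Y_v^{\beta,i})^*Y_v^{\beta',i'}&=\delta_{\beta,\beta'}\,\delta_{i,i'}\,\tL_v,\label{eq_Y1}\\
 (Y_v^{\beta,i})^*Y_w^{\beta',i'}&=\delta_{\beta,\beta'}\,\frac{1-\delta_{i,i'}}{c-1}\,k_\beta(v,w)\,\tL_v\tL_w\qquad\text{if } v\sim w,\label{eq_Y2}\\
 \tL_vY_w^{\beta,i}&=0\qquad\text{for all } v,w.\label{eq_Y3}
\end{align}

Define
\[
 A_v^{\beta,j}=\frac1{\sqrt c}\sum_{i\in\bb Z_c}\omega^{ij}\,Y_v^{\beta,i}.
\]
The Fourier transform diagonalises the matrix $\big((1-\delta_{i,i'})/(c-1)\big)_{i,i'}$, with eigenvalue $1$ at $j=0$ and eigenvalue $-1/(c-1)$ at every $j\ne0$. Hence \eqref{eq_Y1}--\eqref{eq_Y3} show that the $A^{\beta,j}$ are sheets satisfying (i) and (ii).

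By \eqref{eq_Y1}, for fixed $v$ and $i$ the operators $Y_v^{\beta,i}(Y_v^{\beta,i})^*$ are mutually orthogonal subprojections of $\tE_{v,i}$. Therefore
\[
 E'_{v,i}=\tE_{v,i}-\sum_\beta Y_v^{\beta,i}(Y_v^{\beta,i})^*
\]
is a subprojection of $\tE_{v,i}$, and $(E'_{v,i})$ is a partial $c$-colouring. Since the Fourier transform is unitary, $\sum_iY_v^{\beta,i}(Y_v^{\beta,i})^*=\sum_jA_v^{\beta,j}(A_v^{\beta,j})^*$. This gives (iii).
\end{proof}

We refer to the $c$ sheets $A^{\beta,j}$, $j\in\bb Z_c$, as a \emph{block of type $k_\beta$}, and to $A^{\beta,0}$ as its \emph{leading sheet}. The kernels in a block sum to zero. For this reason, borrowing blocks can move the kernel of the root elsewhere but cannot cancel it. The cancellation will come from twisting.

\section{An upper bound for the quantum chromatic numbers}\label{s_main}

In this section we prove the absorption theorem and deduce the main estimate. We keep the notation of Section \ref{s_borrow}. A finite collection of mutually orthogonal sheets is \emph{balanced} if their kernels sum to zero.

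\begin{lemma}\label{l_balanced}
Suppose that a finite family $\cl S$ of mutually orthogonal sheets is partitioned into balanced collections, each with at most $s$ members. Then there is a partial $s$-colouring $(F_{v,l})$ in $\cl N$ with
\[
 \sum_lF_{v,l}=\sum_{A\in\cl S}A_vA_v^*,\qquad v\in V.
\]
\end{lemma}
\begin{proof}
Let $g=\{A^1,\dots,A^r\}$ be one of the collections, with kernels $k_1,\dots,k_r$. For $0\le l<r$ set
\[
 T_v^{g,l}=\frac1{\sqrt r}\sum_{a=1}^re^{2\pi\mathrm i\,al/r}A_v^a.
\]
Then $(T_v^{g,l})^*T_v^{g,l'}=\delta_{l,l'}\tL_v$ and $\sum_lT_v^{g,l}(T_v^{g,l})^*=\sum_aA_v^a(A_v^a)^*$. For $v\sim w$,
\[
 (T_v^{g,l})^*T_w^{g,l}=\frac1r\sum_{a=1}^rk_a(v,w)\,\tL_v\tL_w=0.
\]
If $g\ne g'$, then $(T_v^{g,l})^*T_w^{g',l'}=0$ whenever $v=w$ or $v\sim w$, so different collections can share colours. Take $F_{v,l}=\sum_gT_v^{g,l}(T_v^{g,l})^*$, where the sum is over the collections with more than $l$ members.
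\end{proof}

\begin{theorem}\label{th_absorb}
Let $G$ be a graph on $n\ge2$ vertices and let $c\ge3$ be a prime. Suppose that $G$ has a partial $c$-colouring in a factor $\cl M$ such that
\[
 \tau(L_v)\le\frac1{2n^3c^4}\qquad\text{for all } v.
\]
Then $G$ has a $(2c+1)$-colouring in $\cl M\otimes M_{c(c-1)}$.
\end{theorem}
\begin{proof}
The hypothesis gives
\begin{equation}\label{eq_small}
 \tau(Z)\le\frac1{2n^2c^4}.
\end{equation}
By \eqref{eq_Z} and \eqref{eq_trQ} we have $Q\ne0$, so Lemma \ref{l_adm} applies.

Put $\lambda_d=(c-1)^{-2d}$. Let $D$ be the least integer with $(c-1)^{2D}\ge(n+1)/2$, and note that $D\ge1$. We borrow the following blocks:
\begin{itemize}
\item for each $0\le d<D$, exactly $(c-1)^{2d+1}$ blocks of type $-\lambda_d/(c-1)$, called the blocks of level $d$;
\item exactly $(c-1)^{2D}$ blocks of type $\lambda_D/(1-\overline{u_v}u_w)$, called the blocks of level $D$.
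\end{itemize}
All these types are admissible by Lemma \ref{l_adm}, since $\lambda_d\le1$ and $\lambda_D\le2/(n+1)$.

We check that there is room for these blocks. Since $c-1\ge2$, the levels below $D$ together contain fewer than $(c-1)^{2D}$ blocks. By the minimality of $D$, the total number $B$ of blocks satisfies
\[
 B\le2(c-1)^{2D}\le(c-1)^2(n+1)\le\tfrac32\,nc^2.
\]
Using \eqref{eq_Z} and \eqref{eq_small}, we obtain
\[
 nB\,c(c-1)\,\tau(Z)+\tau(Z')\le\big(\tfrac32\,n^2c^4+1+nc\big)\tau(Z)\le2n^2c^4\,\tau(Z)\le1.
\]
By \eqref{eq_trQ}, this means that $nB\tau(Z)\le\tau(Q)$. Proposition \ref{p_borrow} therefore supplies the blocks, together with a partial $c$-colouring $(E'_{v,i})$.

Let $\cl S$ consist of the root and all the borrowed sheets, with the leading sheet of each block of level $D$ replaced by its twist. The members of $\cl S$ are mutually orthogonal, and the defect of $(E'_{v,i})$ at $v$ is $\sum_{A\in\cl S}A_vA_v^*$. We partition $\cl S$ into balanced collections.

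Call the root the \emph{source of level $0$}. For $0\le d<D$, call the non-leading sheets of the blocks of level $d$ the \emph{sources of level $d+1$}. For each $0\le d\le D$ there are $(c-1)^{2d}$ sources of level $d$. By Proposition \ref{p_borrow}(ii), each of them has the constant kernel $\lambda_d$.

For $d<D$, distribute the blocks of level $d$ among the sources of level $d$, giving $c-1$ blocks to each source. A source and the leading sheets of its blocks form a collection with $c$ members. It is balanced, because
\[
 \lambda_d+(c-1)\Big(-\frac{\lambda_d}{c-1}\Big)=0.
\]

Match the sources of level $D$ with the blocks of level $D$. A source and all the sheets of its block form a collection with $c+1$ members. Write $k(v,w)=\lambda_D/(1-\overline{u_v}u_w)$. Since the leading sheet has been twisted, the kernels in this collection sum to
\[
 \lambda_D+\overline{u_v}u_w\,k(v,w)-(c-1)\frac{k(v,w)}{c-1}
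 =\lambda_D-(1-\overline{u_v}u_w)\,k(v,w)=0.
\]

Every member of $\cl S$ lies in exactly one of these collections. Lemma \ref{l_balanced} gives a partial $(c+1)$-colouring $(F_{v,l})$ with $\sum_iE'_{v,i}+\sum_lF_{v,l}=1$ for every $v$. Taken together, on disjoint sets of colours, the two families form a $(2c+1)$-colouring in $\cl N\cong\cl M\otimes M_{c(c-1)}$.
\end{proof}

\begin{theorem}\label{th_main}
Let $G$ be a graph on $n\ge2$ vertices and let $\xx\in\{\q,\qa,\qc\}$. Then
\[
 \xi_{\xx}(G)\le\chi_{\xx}(G)\le34\,\xi_{\xx}(G)\ln n.
\]
\end{theorem}
\begin{proof}
The first inequality is Lemma \ref{l_basic}(i). For the second, let $(P_v)$ be a packing in $\cl M\in\fF_{\xx}$ with $\tau(P_v)\ge1/t$ for all $v$; necessarily $t\ge1$. By Bertrand's postulate there is a prime $c$ with
\[
 t\ln(2n^7)<c\le2t\ln(2n^7).
\]
In particular $c\ge3$. We claim that $\chi_{\xx}(G)\le2c+1$. This is clear if $c\ge n$, so assume that $c<n$.

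In $\cl M^{\otimes c}$, set
\[
 E_{v,i}=(1-P_v)^{\otimes i}\otimes P_v\otimes1^{\otimes(c-i-1)},\qquad0\le i<c.
\]
For fixed $v$ these projections are mutually orthogonal. If $v\sim w$, then $E_{v,i}E_{w,i}$ has the tensor factor $P_vP_w=0$. Hence $(E_{v,i})$ is a partial $c$-colouring. Its defects are $L_v=(1-P_v)^{\otimes c}$, and
\[
 \tau(L_v)\le e^{-c/t}\le\frac1{2n^7}\le\frac1{2n^3c^4}.
\]
By Theorem \ref{th_absorb}, $G$ has a $(2c+1)$-colouring in $\cl M^{\otimes c}\otimes M_{c(c-1)}$. This factor belongs to $\fF_{\xx}$, so the claim follows from Proposition \ref{p_char}(i).

Since $\ln(2n^7)\le8\ln n$ and $1\le2t\ln n$, we have $2c+1\le34\,t\ln n$. Now take the infimum over $t$.
\end{proof}

A partial colouring can be read as a one-way protocol in which the sender may abort but never errs. The next corollary says that aborting can be eliminated at a cost of $\log_2\ln n+O(1)$ bits of communication.

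\begin{corollary}
If a graph $G$ on $n\ge2$ vertices has a partial $c$-colouring in a member of $\fF_{\xx}$ with $\tau(L_v)\le1/2$ for all $v$, then $\chi_{\xx}(G)\le68\,c\ln n$.
\end{corollary}
\begin{proof}
By Lemma \ref{l_basic}(i), $\xi_{\xx}(G)\le2c$. Apply Theorem \ref{th_main}.
\end{proof}

\section{Graph powers and zero-error capacity}\label{s_powers}

The factor $\ln n$ is negligible along graph powers, so Theorem \ref{th_main} leads to exact asymptotic formulas. Write $G^{*m}$ and $G^{[m]}$ for the $m$th disjunctive and lexicographic powers of $G$.

\begin{theorem}\label{th_rate}
For every graph $G$ and every $\xx\in\{\q,\qa,\qc\}$,
\[
 \lim_{m\to\infty}\chi_{\xx}(G^{*m})^{1/m}=\lim_{m\to\infty}\chi_{\xx}(G^{[m]})^{1/m}=\xi_{\xx}(G).
\]
\end{theorem}
\begin{proof}
We may assume that $G$ has $n\ge2$ vertices. The graph $G^{[m]}$ is a subgraph of $G^{*m}$, and both have $n^m$ vertices. Lemma \ref{l_basic} and Theorem \ref{th_main} give
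\begin{equation}\label{eq_powers}
 \xi_{\xx}(G)^m\le\chi_{\xx}(G^{[m]})\le\chi_{\xx}(G^{*m})\le34\,m\,\xi_{\xx}(G)^m\ln n.
\end{equation}
Take $m$th roots.
\end{proof}

Thus the ranks also decide how far apart two models can be.

\begin{corollary}
Let $\xx,\yy\in\{\q,\qa,\qc\}$. If $\xi_{\yy}(G)\le\xi_{\xx}(G)$ for all graphs $G$, then $\chi_{\yy}(G)\le34\,\chi_{\xx}(G)\ln|V(G)|$ for all graphs with at least two vertices. Otherwise there are $\gamma>0$ and arbitrarily large graphs $H$ with $\chi_{\yy}(H)\ge|V(H)|^\gamma\chi_{\xx}(H)$.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{th_main}. If $\xi_{\yy}(G)>\xi_{\xx}(G)$, apply \eqref{eq_powers} in both models and take $H=G^{*m}$ for large $m$.
\end{proof}

We turn to channel coding. Write $v\simeq w$ if $v=w$ or $v\sim w$. In the strong product $G\boxtimes H$, we have $(g,h)\simeq(g',h')$ exactly when $g\simeq g'$ and $h\simeq h'$.

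The independence number $\alpha_{\xx}(G)$ of \cite{mr,psstw} is the largest $k$ for which some $\cl M\in\fF_{\xx}$ contains projections $F_{a,v}$, for $1\le a\le k$ and $v\in V$, such that
\begin{equation}\label{eq_code}
 \sum_vF_{a,v}=1,\qquad F_{a,v}F_{b,w}=0\ \text{ if } a\ne b\text{ and } v\simeq w.
\end{equation}
It is supermultiplicative under the strong product, and it does not increase on passing to an induced subgraph. Set
\[
 \Theta_{\xx}(G)=\lim_{m\to\infty}\alpha_{\xx}(G^{\boxtimes m})^{1/m}.
\]
The number $\Theta_{\q}(G)$ is the \emph{quantum Shannon capacity} \cite{lz}. It measures zero-error communication over a channel with confusability graph $G$, assisted by maximally entangled states and projective measurements.

Let $\pi_{\xx}(G)$ be the supremum of $\sum_v\tau(P_v)$ over all packings of $G$ in members of $\fF_{\xx}$. Thus $\pi_{\q}$ is the projective packing number $\alpha_p$. If \eqref{eq_code} holds, then the operators $P_v=\sum_aF_{a,v}$ form a packing of total trace $k$. Hence $\alpha_{\xx}(G)\le\pi_{\xx}(G)$, as observed in \cite{mr} for $\xx=\q$.

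The next lemma converts a colouring into a code. The colour produced in one use of the channel is transmitted as part of the next use.

\begin{lemma}\label{l_recycle}
Let $H$ be a graph, let $c=\chi_{\xx}(H)$ and let $k=\lfloor|V(H)|/c\rfloor$. Then
\[
 \alpha_{\xx}(H^{\boxtimes r}\boxtimes\overline{K_c})\ge k^r\qquad\text{for all } r\in\bb N.
\]
\end{lemma}
\begin{proof}
Let $(E_{v,j})$ be a $c$-colouring of $H$ in $\cl M\in\fF_{\xx}$. Identify $\{1,\dots,k\}\times\bb Z_c$ with a subset of $V(H)$. Given $a\in\{1,\dots,k\}^r$ and $(j_1,\dots,j_r)\in\bb Z_c^r$, put $j_0=0$ and $v_i=(a_i,j_{i-1})$, and set
\[
 F_{a,(v_1,\dots,v_r,j_r)}=E_{v_1,j_1}\otimes\cdots\otimes E_{v_r,j_r}.
\]
For fixed $a$, the vertex $(v_1,\dots,v_r,j_r)$ determines $(j_1,\dots,j_r)$, so this is well defined. To all other vertices assign the projection $0$. Summing over $j_r,j_{r-1},\dots,j_1$ in turn shows that, for each $a$, these projections sum to $1$.

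Suppose that the projections belonging to $(a,j)$ and $(a',j')$ have non-zero product, that $v_i\simeq v_i'$ for all $i$, and that $j_r=j_r'$. Then $E_{v_i,j_i}E_{v_i',j_i'}\ne0$ for all $i$. If $j_i=j_i'$, the vertices $v_i$ and $v_i'$ cannot be adjacent, so they are equal. This gives $a_i=a_i'$ and $j_{i-1}=j_{i-1}'$. By downward induction on $i$, we get $a=a'$. Thus \eqref{eq_code} holds.
\end{proof}

\begin{theorem}\label{th_cap}
For every graph $G$ and every $\xx\in\{\q,\qa,\qc\}$, we have $\Theta_{\xx}(G)\ge\pi_{\xx}(G)$, and
\[
 \Theta_{\xx}(G)=\lim_{m\to\infty}\pi_{\xx}(G^{\boxtimes m})^{1/m}.
\]
In particular, $\Theta_{\q}(G)\ge\alpha_p(G)\ge|V(G)|/\xi_{\f}(G)$.
\end{theorem}
\begin{proof}
Let $n=|V(G)|$, and let $(P_v)$ be a packing in a member of $\fF_{\xx}$ with total trace $s$. We show that $\Theta_{\xx}(G)\ge s$. We may assume that $s>1$, in which case $G$ is not complete.

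The projections $P_{v_1}\otimes\cdots\otimes P_{v_m}$ form a packing of $G^{\boxtimes m}$ with total trace $s^m$. Group the tuples according to the number of times each vertex occurs. There are at most $(m+1)^n$ groups, and the trace is constant on each. Hence some group $T$, with common trace $\delta>0$, satisfies
\[
 |T|\,\delta\ge\frac{s^m}{(m+1)^n}.
\]
Let $H$ be the subgraph of $G^{\boxtimes m}$ induced on $T$. Then $\xi_{\xx}(H)\le1/\delta$, and $2\le|T|\le n^m$ for large $m$. By Theorem \ref{th_main}, $c=\chi_{\xx}(H)\le34\,\delta^{-1}m\ln n$.

As $G$ has two distinct non-adjacent vertices, $\overline{K_c}$ is an induced subgraph of $G^{\boxtimes l}$ for some $l$. Lemma \ref{l_recycle} therefore gives $\alpha_{\xx}(G^{\boxtimes(mr+l)})\ge\lfloor|T|/c\rfloor^r$ for all $r$. Letting $r\to\infty$, we obtain
\[
 \Theta_{\xx}(G)^m\ge\frac{|T|}c-1\ge\frac{s^m}{34\,m\,(m+1)^n\ln n}-1.
\]
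Letting $m\to\infty$ gives $\Theta_{\xx}(G)\ge s$. Hence $\Theta_{\xx}(G)\ge\pi_{\xx}(G)$.

Applying this inequality to $G^{\boxtimes m}$, we get
\[
 \alpha_{\xx}(G^{\boxtimes m})\le\pi_{\xx}(G^{\boxtimes m})\le\Theta_{\xx}(G^{\boxtimes m})=\Theta_{\xx}(G)^m,
\]
which proves the limit formula. The last assertion holds because a packing with all traces at least $1/t$ has total trace at least $n/t$.
\end{proof}

\begin{remark}
Li and Zuiddam \cite{lz} showed that $G\mapsto\xi_{\f}(\overline G)$ belongs to the quantum asymptotic spectrum of graphs. Theorem \ref{th_rate} shows that it is the largest element of that spectrum. Indeed, every element $\phi$ is multiplicative under $\boxtimes$ and satisfies $\phi(G)\le\chi_{\q}(\overline G)$. The complement of $G^{\boxtimes m}$ is $\overline G^{*m}$, so
\[
 \phi(G)\le\lim_{m\to\infty}\chi_{\q}(\overline G^{*m})^{1/m}=\xi_{\f}(\overline G).
\]
\end{remark}

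We have not tried to optimise the constant in Theorem \ref{th_main}. In the classical inequality the logarithm is necessary, as the Kneser graphs show \cite{lo78}. In our proof it is needed to make the join of all the defects small. We do not determine whether the ratio $\chi_{\xx}(G)/\xi_{\xx}(G)$ is unbounded in the quantum models.

\begin{thebibliography}{99}

\bibitem{bhlsw} C.~H. Bennett, P.~Hayden, D.~W. Leung, P.~W. Shor and A.~Winter, \emph{Remote preparation of quantum states}, IEEE Trans. Inform. Theory 51 (2005), 56--74.

\bibitem{cmnsw} P.~J. Cameron, A.~Montanaro, M.~W. Newman, S.~Severini and A.~Winter, \emph{On the quantum chromatic number of a graph}, Electron. J. Combin. 14 (2007), R81.

\bibitem{cmrssw} T.~Cubitt, L.~Man\v{c}inska, D.~E. Roberson, S.~Severini, D.~Stahlke and A.~Winter, \emph{Bounds on entanglement-assisted source-channel coding via the Lov\'asz $\vartheta$ number and its variants}, IEEE Trans. Inform. Theory 60 (2014), 7330--7344.

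\bibitem{harris} S.~J. Harris, \emph{Universality of graph homomorphism games and the quantum coloring problem}, Ann. Henri Poincar\'e 25 (2024), 4321--4356.

\bibitem{mipre} Z.~Ji, A.~Natarajan, T.~Vidick, J.~Wright and H.~Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, arXiv:2001.04383.

\bibitem{kps} S.-J. Kim, V.~I. Paulsen and C.~Schafhauser, \emph{A synchronous game for binary constraint systems}, J. Math. Phys. 59 (2018), 032201.

\bibitem{lalonde} O.~Lalonde, \emph{Quantum colorings of spheres}, arXiv:2606.10872.

\bibitem{lz} Y.~Li and J.~Zuiddam, \emph{Quantum asymptotic spectra of graphs and non-commutative graphs, and quantum Shannon capacities}, IEEE Trans. Inform. Theory 67 (2021), 416--432.

\bibitem{lo75} L.~Lov\'asz, \emph{On the ratio of optimal integral and fractional covers}, Discrete Math. 13 (1975), 383--390.

\bibitem{lo78} L.~Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A 25 (1978), 319--324.

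\bibitem{mr} L.~Man\v{c}inska and D.~E. Roberson, \emph{Quantum homomorphisms}, J. Combin. Theory Ser. B 118 (2016), 228--267.

\bibitem{mp} R.~J. McEliece and E.~C. Posner, \emph{Hide and seek, data storage, and entropy}, Ann. Math. Statist. 42 (1971), 1706--1716.

\bibitem{psstw} V.~I. Paulsen, S.~Severini, D.~Stahlke, I.~G. Todorov and A.~Winter, \emph{Estimating quantum chromatic numbers}, J. Funct. Anal. 270 (2016), 2188--2222.

\bibitem{pt} V.~I. Paulsen and I.~G. Todorov, \emph{Quantum chromatic numbers via operator systems}, Q. J. Math. 66 (2015), 677--692.

\bibitem{rob} D.~E. Roberson, \emph{Variations on a theme: graph homomorphisms}, Ph.D. thesis, University of Waterloo, 2013.

\bibitem{su} E.~R. Scheinerman and D.~H. Ullman, \emph{Fractional Graph Theory}, Wiley, New York, 1997.

\bibitem{slofstra} W.~Slofstra, \emph{The set of quantum correlations is not closed}, Forum Math. Pi 7 (2019), e1.

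\end{thebibliography}

\end{document}
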